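\documentclass[11pt,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{examp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\brac}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{\bf Orders and Clique Numbers of Homogeneous Factorisations of Complete Graphs}
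\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}

A homogeneous factorisation of index $k$ splits the complete graph $K_n$ into $k$ spanning subgraphs which share a vertex-transitive group and are permuted transitively by a larger group. We determine all pairs $(n,k)$ for which one exists: $n>1$ must be coprime to $k$ and be the norm of an ideal of $\Z[e^{\pi i/k}]$. This was known for $k=2$ (Muzychuk) and under the assumption that the factors are permuted cyclically (Li and Praeger). We then prove that, for every such pair, the factors can be chosen to have clique number $O(\log n/\varphi(k)+\log k)$, with an absolute implied constant. In particular, there is a self-complementary Cayley graph with logarithmic clique number in every order in which there is a self-complementary vertex-transitive graph. For all $k\geq 2$ and $t\geq 3$ we obtain homogeneous factorisations into $k$ circulants without $K_t$ on at least $2^{c\varphi(k)t}$ vertices, whereas generalised Paley graphs reach at most $k^{O(t)}$ vertices. Finally, every finite transitive group of degree at least two occurs as the group induced on the factors.

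\chapter{Introduction}

This chapter sets out two questions about homogeneous factorisations, recalls what is known about them, and states our answers.

\section{Introduction}

A colouring of the edges of $K_n$ with $k$ colours and no monochromatic $K_t$ shows that the Ramsey number $r(t;k)$ exceeds $n$. The classical small colourings, such as those of Greenwood and Gleason \cite{GG}, are symmetric in two ways: all vertices look alike, and all colours look alike. Here is an example of this kind.

\begin{examp}\label{ex:17}
Partition the nonzero elements of $\Z_{17}$ into the sets
\[
\{\pm6,\pm8\},\qquad \{\pm1,\pm5\},\qquad \{\pm2,\pm7\},\qquad \{\pm3,\pm4\},
\]
and colour the edge $\{u,v\}$ by the set containing $u-v$. Translations preserve each colour, and multiplication by $2$ permutes the colours cyclically. The first set lies between $17/3$ and $34/3$, so the first colour contains no triangle. Hence no colour does.
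\end{examp}

Li and Praeger \cite{LP} formalised these two symmetries as follows.

\begin{deff}[Homogeneous factorisation]
Let $\E=\{E_1,\dots,E_k\}$, with $k\geq2$, be a partition of the edges of the complete graph $K_n$ on a set $V$. Suppose that $G\leq\Sym(V)$ preserves $\E$ and is transitive on it, and that the kernel $M$ of the action of $G$ on $\E$ is transitive on $V$. Then $(M,G,V,\E)$ is a \emph{homogeneous factorisation} of $K_n$ of \emph{index} $k$. Its \emph{factors} are the graphs $(V,E_i)$. It is \emph{cyclic} if $G/M$ is cyclic.
\end{deff}

The factors are isomorphic, so they have a common clique number. For $k=2$ they are precisely the self-complementary vertex-transitive graphs with more than one vertex. We study the following questions.

\begin{quest}\label{q:1}
For which $n$ and $k$ does $K_n$ have a homogeneous factorisation of index $k$, and which groups $G/M$ can occur?
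\end{quest}

\begin{quest}\label{q:2}
When such a factorisation exists, how small can the clique number of its factors be?
\end{quest}

Throughout, logarithms are to base $2$, $\varphi$ is Euler's function, and $n_p$ is the largest power of the prime $p$ dividing $n$.

\section{Brief literature review}

Muzychuk \cite{Muz} proved that there is a self-complementary vertex-transitive graph on $n$ vertices exactly when $n_p\equiv1\pmod 4$ for every prime $p$. Li and Praeger \cite[Theorem 1.1]{LP} extended this to cyclic homogeneous factorisations of any index $k$. For these the condition on $n>1$ is
\begin{equation}\label{eq:adm}
n_p\equiv 1 \pmod{2k}\ \text{ for every odd prime }p,\qquad n_2\equiv1\pmod k .
\end{equation}
We call $n>1$ \emph{$k$-admissible} if \eqref{eq:adm} holds. We know of no earlier determination of the orders without the hypothesis that $G/M$ is cyclic. The case of a primitive group $G$ was studied in \cite{GLPS}. Factorisations with edge-transitive factors were studied in Lim's thesis \cite{Lim} and by Li, Lim and Praeger \cite{LLP}.

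Ramsey theory is a stated motivation of both \cite{LP} and \cite{Lim}, and Lim hoped that edge-transitive factorisations would give information about lower bounds for $r(t;k)$. For unrestricted colourings, the argument of Erd\H{o}s and Szekeres \cite{ES} gives $r(t;k)\leq k^{k(t-1)}$, while a uniformly random colouring gives a lower bound of about $k^{t/2}$. Product colourings \cite{Abb,Lef} do far better for large $k$, giving $2^{\Omega(kt)}$. The constant in this exponent was improved in a series of papers beginning with that of Conlon and Ferber \cite{CF}, and Brada\v{c} \cite{Bra} has shown that $r(t;k)=\Omega(2^{(k-1)t/2})$ for fixed $k\geq3$. These constructions give different roles to different colours.

The main edge-transitive examples do not come close. The generalised Paley graph of index $k$ on $\F_q$ joins two elements when their difference is a nonzero $k$th power. By the usual application of Weil's character sum estimate, it contains $K_t$ as soon as $q>(2tk^t)^2$. So the lower bounds that it can give for $r(t;k)$ are at most $k^{O(t)}$.

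Even for $k=2$, small cliques are not easy to combine with vertex-transitivity. Green \cite{Gr} and Green and Morris \cite{GM} showed that random Cayley graphs of cyclic groups have logarithmic clique number. Alon and Orlitsky \cite{AO} asked for self-complementary Cayley graphs with this property. Conlon, Fox, Pham and Yepremyan \cite{CFPY} found such graphs, with clique number at most $(2+o(1))\log n$, when $n$ is a power of a prime congruent to $1$ modulo $4$.

\section{Summary of main results}

In \textbf{Chapter~\ref{c:orders}} we answer the first part of Question~\ref{q:1}. The proof uses only Sylow theory and the arithmetic of cyclotomic fields.

\begin{thmA}
For integers $n,k\geq2$ the following are equivalent.
\begin{enumerate}
\item[$1.$] $K_n$ has a homogeneous factorisation of index $k$.
\item[$2.$] $n$ is $k$-admissible.
\item[$3.$] $n$ is coprime to $k$ and is the norm of an ideal of $\Z[e^{\pi i/k}]$.
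\end{enumerate}
\end{thmA}

\textbf{Chapters~\ref{c:int} and~\ref{c:cliques}} concern Question~\ref{q:2}. Our main result on it covers every pair $(n,k)$ allowed by Theorem A.

\begin{thmB}
There is an absolute constant $C$ with the following property. For every $k\geq2$ and every $k$-admissible $n$, the graph $K_n$ has a homogeneous factorisation of index $k$ whose factors are Cayley graphs of an abelian group and have clique number at most
\[
C\left(\frac{\log n}{\varphi(k)}+\log k\right).
\]
\end{thmB}

By the Erd\H{o}s--Szekeres bound, the clique number is always at least $\log n/(k\log k)$. Thus for each fixed $k$ the least possible clique number has order $\log n$, along all orders $n$ that occur. The case $k=2$ gives graphs of the kind sought by Alon and Orlitsky in all of Muzychuk's orders, though without the sharp constant of \cite{CFPY}.

Recall that $\varphi(k)\geq k/2$ when $k$ is a prime power, and that $k/\varphi(k)=O(\log\log k)$ as $k\to\infty$. So for prime powers $k$ and large $n$, Theorem B is within an absolute constant factor of the value $2\log n/(k-1)$ that \cite{Bra} gives for colourings with no symmetry. If we are free to choose $n$, the term $\log k$ can be removed.

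\begin{thmC}
There is an absolute constant $c>0$ such that, for all $k\geq2$ and $t\geq3$, some $K_n$ with $n\geq 2^{c\varphi(k)t}$ has a homogeneous factorisation of index $k$ into circulant graphs containing no $K_t$.
\end{thmC}

Our constant $c$ is small, and Theorem C does not improve the known lower bounds for $r(t;k)$ itself. It shows that growth exponential in both $t$ and $\varphi(k)$ is compatible with both symmetries.

The idea behind Theorems B and C is to describe each difference $u-v$ by a periodic sequence of digits, of size roughly $n^{1/\varphi(k)}$, in such a way that rotating the colours shifts the sequence. A peak of the sequence marks a position. A coin toss, depending on the digits near the peak, then selects the colour at that position or at the next. Each factor lies in a graph which depends on only five digits, and its clique number is logarithmic in the size of one digit. Chapter~\ref{c:int} supplies the coin.

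In \textbf{Chapter~\ref{c:groups}} we answer the second part of Question~\ref{q:1}. Although Theorem A shows that cyclic factorisations already realise all orders, there is no restriction on $G/M$.

\begin{thmD}
Every transitive permutation group of finite degree $k\geq2$ is permutationally isomorphic to the group induced by $G$ on $\E$, for some homogeneous factorisation $(M,G,V,\E)$ of a complete graph.
\end{thmD}

\chapter{Preliminaries}

We list here the notation and the known results that are used later. Groups act on the right. If $V$ is an abelian group and $S=-S\subseteq V\setminus\{0\}$, then $\Cay(V,S)$ is the graph on $V$ in which $u$ and $v$ are adjacent when $u-v\in S$. It is a \emph{circulant} if $V$ is cyclic. For $x\in\R/\Z$ we write $\|x\|$ for the distance from $x$ to $0$.

\section{Sylow subgroups}

The following facts about finite groups are standard.

\begin{lem}\label{lem:sylow}
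Let $p$ be a prime.
\begin{enumerate}
\item[$1.$] If a group is transitive on $k$ points, then each orbit of a Sylow $p$-subgroup has length divisible by $k_p$.
\item[$2.$] If $N\trianglelefteq X$ and $P$ is a Sylow $p$-subgroup of $N$, then $X=N_X(P)N$.
\item[$3.$] If a $p$-subgroup $Q$ of $M$ is not a Sylow $p$-subgroup, then every Sylow $p$-subgroup of $N_M(Q)$ properly contains $Q$.
\end{enumerate}
\end{lem}

\section{Cyclotomic integers}

Given $k\geq2$, we always write
\[
\zeta=e^{\pi i/k},\qquad \OO=\Z[\zeta],\qquad d=\varphi(2k)\geq\varphi(k).
\]
Thus $\zeta^k=-1$, and $\OO$ is the ring of integers of the field $\Q(\zeta)$ of degree $d$. The automorphisms of this field are the maps $\sigma_r:\zeta\mapsto\zeta^r$ with $r\in\Z_{2k}^{\times}$. We denote the trace and norm to $\Q$ by $\Tr$ and $\Nm$. The norm of a nonzero ideal $I$ is $|\OO/I|$.

\begin{lem}\label{lem:unit}
Let $V=\OO/I$ have finite order coprime to $k$. If $0<j<k$, then $1-\zeta^j$ and $1+\zeta^j$ are invertible in $V$.
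\end{lem}

\begin{proof}
Since $\zeta^2$ is a primitive $k$th root of unity, $\prod_{j=1}^{k-1}(1-\zeta^j)(1+\zeta^j)=k$, and $k$ is invertible in $V$.
\end{proof}

Let $\Phi_r$ be the $r$th cyclotomic polynomial. Parts 1 and 2 of the next lemma go back to Bang and Zsigmondy; see \cite{Roi}.

\begin{lem}\label{lem:cyc}
Let $r\geq3$ and $m\geq2$.
\begin{enumerate}
\item[$1.$] If a prime $p$ divides $\Phi_r(m)$, then either $m$ has order $r$ modulo $p$, or $p$ is the largest prime divisor of $r$ and $p^2\nmid\Phi_r(m)$.
\item[$2.$] A prime divisor of the first kind exists unless $(r,m)=(6,2)$.
\item[$3.$] $\Phi_r(m)\geq m^{\varphi(r)}/4$.
\end{enumerate}
\end{lem}

Part 3 follows from $\Phi_r(m)=m^{\varphi(r)}\prod_{e\mid r}(1-m^{-e})^{\mu(r/e)}$, where $\mu$ is the M\"obius function, and $\prod_{e\geq1}(1-2^{-e})>1/4$.

\section{Sumsets}

We need the case of equal cardinalities in an inequality of Ruzsa.

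\begin{thm}[\cite{Ruz}]\label{thm:ruzsa}
Let $A,B\subseteq\R^r$ have $s$ elements each, and suppose that no hyperplane contains both a translate of $A$ and a translate of $B$. Then $|A+B|\geq s+rs-r(r+1)/2$.
\end{thm}

\chapter{The possible orders}\label{c:orders}

In this chapter we prove Theorem A. We first obtain the congruences \eqref{eq:adm} for an arbitrary homogeneous factorisation. We then describe the construction on which Chapter~\ref{c:cliques} also rests.

\section{The necessary conditions}

As in \cite{Muz} and \cite{LP}, the aim is to find an orbit of length $n_p$ of a Sylow $p$-subgroup of $M$ on which the factors are still permuted. There need not be a single element cycling the factors, so we treat one prime divisor $\ell$ of $k$ at a time and use an $\ell$-group instead. The fixed points that the argument needs then come from counting modulo $\ell$.

\begin{prop}\label{prop:nec}
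If $(M,G,V,\E)$ is a homogeneous factorisation of $K_n$ of index $k$, then $n$ is $k$-admissible.
\end{prop}

\begin{proof}
Fix a prime $p$, a prime $\ell$ dividing $k$, and a vertex $v$. Let $H/M$ be a Sylow $\ell$-subgroup of $G/M$. Call an $\ell$-subgroup $L$ of $H$ \emph{full} if $LM=H$. If $X\leq H$ and $XM=H$, then every Sylow $\ell$-subgroup of $X$ is full, because $X/(X\cap M)$ is an $\ell$-group.

Suppose that $L$ is full and fixes $v$, and that $U$ is an $L$-invariant set of vertices containing $v$. By Lemma~\ref{lem:sylow}(1), each $L$-orbit on $\E$ has length divisible by $k_\ell$. The map sending an edge to its part in $\E$ is equivariant, so each $L$-orbit on edges also has length divisible by $k_\ell$. Applying this to the edges of $U$ at $v$, and to all edges of $U$, we get
\begin{equation}\label{eq:count}
k_\ell \text{ divides both } |U|-1 \text{ and } \tbinom{|U|}{2}.
\end{equation}

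Call a $p$-subgroup $Q$ of $M$ \emph{good} if it contains a Sylow $p$-subgroup of $M_v$ and is normalised by some full subgroup fixing $v$. A Sylow $p$-subgroup $Q_0$ of $M_v$ is good. Indeed $H=H_vM$, as $M$ is transitive, and so $H=N_{H_v}(Q_0)M$ by Lemma~\ref{lem:sylow}(2).

Choose a good subgroup $Q$ of largest order, and a full subgroup $L$ which fixes $v$ and normalises $Q$. We claim that $Q$ is a Sylow $p$-subgroup of $M$. Suppose not. Let $N=N_M(Q)$, which is normalised by $L$, and let $P$ be a Sylow $p$-subgroup of $N$. By Lemma~\ref{lem:sylow}(2), $LN=N_{LN}(P)N$. Hence $N_{LN}(P)$ contains a full subgroup $L'$. The set $v^N=v^{LN}$ is invariant under $LN$, and by \eqref{eq:count} its size is coprime to $\ell$. So $L'$ fixes $v^x$ for some $x\in N$. Now $xL'x^{-1}$ is full, fixes $v$, and normalises the Sylow $p$-subgroup $xPx^{-1}$ of $N$. By Lemma~\ref{lem:sylow}(3) the latter properly contains $Q$. It is therefore a larger good subgroup, and this contradiction proves the claim.

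The set $v^Q$ is $L$-invariant and has size $|Q:Q_v|=|M|_p/|M_v|_p=n_p$. By \eqref{eq:count}, $n_p\equiv1\pmod{k_\ell}$. If $\ell=2$, then $n_p$ is odd, and the second part of \eqref{eq:count} gives $n_p\equiv1\pmod{2k_2}$. Letting $\ell$ vary, we obtain $n_p\equiv1\pmod k$ in all cases, and $n_p\equiv1\pmod{2k}$ if $k$ is even. If $k$ and $p$ are both odd, the first congruence implies the second.
\end{proof}

\section{A generic construction}

Rotating the colours by an automorphism of a regular group is the usual way to produce cyclic homogeneous factorisations; see \cite{LP}. We use it in the following form.

\begin{const}\label{con}
Let $V=\OO/I$ have order $n>1$ coprime to $k$. Let $S\subseteq V\setminus\{0\}$ meet every orbit of $\brac{\zeta}$ on $V\setminus\{0\}$. Choose a set $D\subseteq S$ containing exactly one element of each of these orbits, and put
\[
S_j=\zeta^jD\cup(-\zeta^jD),\qquad \Gamma_j=\Cay(V,S_j)\qquad(0\leq j<k).
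\]
\end{const}

\begin{lem}\label{lem:con}
The graphs $\Gamma_j$ are the factors of a cyclic homogeneous factorisation of $K_n$ of index $k$. Each is isomorphic to a subgraph of $\Cay(V,S\cup(-S))$.
\end{lem}

\begin{proof}
The sets $S_j$ cover $V\setminus\{0\}$, since $\zeta^k=-1$. If two of them met, then $\zeta^jz=\pm z$ for some $z\in D$ and $0<j<k$, contrary to Lemma~\ref{lem:unit}. Let $G$ be generated by the translations and multiplication by $\zeta$. The translations fix each $\Gamma_j$ and are transitive on $V$, while $\zeta$ permutes the $\Gamma_j$ in a $k$-cycle. Finally, $S_0\subseteq S\cup(-S)$.
\end{proof}

\section{Proof of Theorem A}

Proposition~\ref{prop:nec} shows that (1) implies (2). Lemma~\ref{lem:con}, with $S=V\setminus\{0\}$, shows that (3) implies (1).

Assume (2), and let $n_p=p^e>1$. Then $p\nmid k$, since $p^e\equiv1\pmod k$. A prime ideal $\mathfrak p$ of $\OO$ above $p$ has norm $p^f$, where $f$ is the order of $p$ modulo $2k$ if $p$ is odd. If $p=2$, then $k$ is odd, $\Q(\zeta)=\Q(\zeta^2)$, and $f$ is the order of $2$ modulo $k$. In either case $f\mid e$ by \eqref{eq:adm}. The product of the ideals $\mathfrak p^{e/f}$, one for each $p\mid n$, has norm $n$. So (3) holds. \qed

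\chapter{A colouring of the integers}\label{c:int}

The purpose of this chapter is to colour the integers so that no large set of the form $A-B$ is monochromatic. This is a bipartite counterpart of Green's theorem on random Cayley graphs. The proof follows his strategy \cite{Gr}, developed further in \cite{GM}, of counting sets by their dimension and by a small subset generating the popular sums. We give all details because we need two unrelated sets $A$ and $B$.

\section{Statement of the result}

\begin{prop}\label{prop:coin}
There is an absolute constant $C_0\geq1$ with the following property. For every integer $N\geq2$ there is a function $g:\Z\to\{0,1\}$, with $g(-x)=g(x)$, which is nonconstant on $A-B$ whenever $A,B\subseteq\{0,\dots,N\}$ and $|A|,|B|\geq C_0\log N$.
\end{prop}

Put $J=\{-N,\dots,N\}$, $s=\lceil C_0\log N\rceil$ and $\eta=1/5000$. By taking $C_0$ large, we may assume that $|J|\leq2^{\eta s}$ and that $s$ exceeds any given absolute constant. In this chapter a \emph{pair} $(A,B)$ consists of two $s$-element subsets of $J$. Replacing $B$ by $-B$, we see that it is enough to make $g$ nonconstant on $A+B$ for every pair.

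\section{Counting pairs with a small sumset}

For a pair $(A,B)$, let $\mathcal H$ be the real vector space of all $(\alpha,\beta)\in\R^A\times\R^B$ such that
\[
a+b=a'+b'\quad\Longrightarrow\quad \alpha(a)+\beta(b)=\alpha(a')+\beta(b')
\]
for all $a,a'\in A$ and $b,b'\in B$.

\begin{lem}\label{lem:dim}
If $|A+B|\leq\kappa s$, then $\dim\mathcal H\leq6\kappa$.
\end{lem}

\begin{proof}
Evaluation of $\alpha$ and of $\beta$ maps $A$ and $B$ to subsets $\tilde A$ and $\tilde B$ of the dual space $\mathcal H^*$. These have $s$ elements each, because the pair of inclusion maps lies in $\mathcal H$. Also $|\tilde A+\tilde B|\leq|A+B|$, by the definition of $\mathcal H$. Translate each of $\tilde A,\tilde B$ so that it contains $0$. An element $(\alpha,\beta)$ annihilates both translates exactly when $\alpha$ and $\beta$ are constant. So together they span a space of dimension $r=\dim\mathcal H-2$, and $1\leq r\leq2s$.

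Let $r'=\min(r,s)\geq r/2$. Map this space linearly onto $\R^{r'}$, injectively on each of the two sets; a generic map has these properties. Theorem~\ref{thm:ruzsa} gives
\[
\kappa s\geq s+r's-r'(r'+1)/2\geq r's/2 .
\]
Hence $\dim\mathcal H\leq4\kappa+2\leq6\kappa$, since $\kappa\geq1$.
\end{proof}

\begin{deff}[Skeleton]
A \emph{skeleton} of $(A,B)$ consists of subsets $A_0\subseteq A$ and $B_0\subseteq B$ such that every element of $A\cup B$ is a sum of at most three terms $\pm x$ with $x\in A_0\cup B_0$. Its \emph{size} is $|A_0|+|B_0|$.
\end{deff}

Every pair is a skeleton of itself.

\begin{lem}\label{lem:skelcount}
Let $h$ be a positive integer. The pairs with $|A+B|\leq\kappa s$ have, between them, at most $(3h)^{14h}2^{6\eta\kappa s}$ distinct skeletons of size at most $h$.
\end{lem}

\begin{proof}
List the elements of $A_0$ and then those of $B_0$ as a vector $v\in J^{h'}$, where $h'\leq h$. Call $\rho\in\Z^{h'}$ a \emph{short relation} if $\sum_i|\rho_i|\leq12$ and $\rho\cdot v=0$. Let $W\leq\R^{h'}$ be the space of vectors orthogonal to all short relations, so that $v\in W$.

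For each $a\in A$ choose an integer vector $\lambda_a$, of $\ell_1$-norm at most $3$, with $a=\lambda_a\cdot v$. If $a\in A_0$, choose the corresponding unit vector. Choose vectors $\lambda'_b$ for $b\in B$ in the same way. If $a+b=a'+b'$, then $\lambda_a+\lambda'_b-\lambda_{a'}-\lambda'_{b'}$ is a short relation. So for each $y\in W$ the functions $\alpha(a)=\lambda_a\cdot y$ and $\beta(b)=\lambda'_b\cdot y$ form an element of $\mathcal H$, and this element determines $y$. By Lemma~\ref{lem:dim}, $\dim W\leq6\kappa$.

There are at most $(h+1)^2$ choices of $(|A_0|,|B_0|)$. The space $W$ is defined by at most $h$ short relations, so there are then at most $(2h+1)^{12h}$ choices of $W$. A vector of $W$ is determined by $\dim W$ suitable coordinates, so $W$ contains at most $|J|^{6\kappa}\leq2^{6\eta\kappa s}$ vectors of $J^{h'}$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{lem}\label{lem:skel}
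If $|A+B|\leq s(\log s)^2$, then $(A,B)$ has a skeleton $(A_0,B_0)$ of size at most $5s^{4/5}$ such that $|A_0+B_0|\geq s/2$ and, for some $a^*\in A_0$ and $b^*\in B_0$,
\begin{equation}\label{eq:skel}
A\setminus A_0\subseteq A_0+B_0-b^*,\qquad B\setminus B_0\subseteq A_0+B_0-a^*.
\end{equation}
\end{lem}

\begin{proof}
Call $x\in A+B$ \emph{popular} if it has at least $\sqrt s$ representations $a+b$. At most $s^{3/2}(\log s)^2$ elements of $A\times B$ have an unpopular sum. No sum has more than $s$ representations, so there are at least $s/2$ popular sums. By averaging, there is $b^*\in B$ such that $a+b^*$ is unpopular for at most $\sqrt s(\log s)^2$ elements $a\in A$. Choose $a^*\in A$ similarly.

Select each element of $A$ and each element of $B$ independently with probability $s^{-1/5}$. Distinct representations of a sum use distinct elements of $A$ and distinct elements of $B$. So a given popular sum has no representation by selected elements with probability at most $(1-s^{-2/5})^{\sqrt s}\leq\exp(-s^{1/10})$. By a union bound and Markov's inequality, some selection of at most $4s^{4/5}$ elements represents every popular sum. Add to it $a^*$, $b^*$, all $a$ with $a+b^*$ unpopular, and all $b$ with $a^*+b$ unpopular. The resulting sets satisfy \eqref{eq:skel}, so they form a skeleton, and it has the required properties.
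\end{proof}

\section{Proof of Proposition~\ref{prop:coin}}

Choose $g(x)=g(-x)$ uniformly and independently for $x\geq0$. The probability that $g$ is constant on a given finite set $F$ is at most $2^{1-|F|/2}$. Put $h=\lfloor5s^{4/5}\rfloor$. As $s$ is large, $h^2(3h)^{14h}\leq2^{\eta s}$. We divide the pairs according to $m=|A+B|=\kappa s$.

\medskip\noindent\textit{Case $1$: $\kappa>(\log s)^2$.}
Regard each pair as its own skeleton. By Lemma~\ref{lem:skelcount}, the number of pairs with a given $m$ is at most $(6s)^{28s}2^{6\eta m}\leq2^{m/4}$.

\medskip\noindent\textit{Case $2$: $100<\kappa\leq(\log s)^2$.}
A pair is determined by $(A_0,B_0,a^*,b^*)$ from Lemma~\ref{lem:skel}, together with $A\setminus A_0$ and $B\setminus B_0$. By \eqref{eq:skel}, each of the last two is a subset of size at most $s$ of a known set of size at most $m$, and so has at most $(e\kappa)^s$ possibilities. Since $2\log(e\kappa)\leq\kappa/6$ for $\kappa\geq100$, the number of pairs with a given $m$ is at most
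\[
2^{\eta s}\,2^{6\eta m}\,(e\kappa)^{2s}\leq2^{7\eta m+m/6}\leq2^{m/4}.
\]

\medskip\noindent\textit{Case $3$: $\kappa\leq100$.}
Here we count only the skeletons from Lemma~\ref{lem:skel}. There are at most $2^{\eta s}2^{600\eta s}\leq2^{s/8}$ of them in all. If $g$ is constant on $A+B$, it is constant on $A_0+B_0$, a set of at least $s/2$ elements.

\medskip
The probability that $g$ is constant on $A+B$ for some pair is therefore at most
\[
\sum_{m\geq s}2^{m/4}\,2^{1-m/2}+2^{s/8}\,2^{1-s/4}<1 .
\]
This proves the proposition. \qed

\chapter{Factors with small clique number}\label{c:cliques}

We now choose the set $S$ in Construction~\ref{con}. The first section bounds the clique number in terms of one parameter of the ring $V$. The next two estimate that parameter and deduce Theorems B and C.

\section{Separating characters}

Throughout this section, $V=\OO/I$ has order $n>1$ coprime to $k$.

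\begin{deff}[Separating character]
Let $0<\delta\leq1/2$. An additive homomorphism $\theta:V\to\R/\Z$ is \emph{$\delta$-separating} if, for each nonzero $z\in V$, there is an integer $j$ with $\|\theta(\zeta^jz)\|\geq\delta$.
\end{deff}

\begin{thm}\label{thm:key}
There is an absolute constant $C_1$ such that, if $V$ has a $\delta$-separating character, then Construction~$\ref{con}$ can be carried out so that the factors have clique number at most $C_1\log(1/\delta)$.
\end{thm}

We first define $S$. Let $\theta$ be $\delta$-separating, and put
\[
q=\lfloor1/\delta\rfloor+1,\qquad R=q+2,\qquad N=R^4 .
\]
Let $g$ be the function given by Proposition~\ref{prop:coin} for this $N$. For $z\in V$ and $j\in\Z$, let $x_j(z)\in(-\frac12,\frac12]$ represent $\theta(\zeta^jz)$. Let $a_j(z)$ be the integer nearest to $qx_j(z)$, with ties rounded up. Define
\begin{equation}\label{eq:ew}
e_j=a_j+Ra_{j+1},\qquad w_j=a_{j-1}+Ra_j+R^2a_{j+1}+R^3a_{j+2}.
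\end{equation}
These sequences have period dividing $2k$, and replacing $z$ by $\zeta z$ replaces $j$ by $j+1$. Since $|a_j|\leq(q+1)/2<R/2$, the integers $e_j$ and $w_j$ determine the digits from which they are formed.

Let $S$ be the set of all $z\in V$ satisfying one of the following.
\begin{enumerate}
\item[(I)] $|e_0(z)|>|e_{-1}(z)|$ and $g(w_0(z))=0$.
\item[(II)] $|e_0(z)|\leq|e_{-1}(z)|$, $e_{-1}(z)\neq0$, and $g(w_{-1}(z))=1$.
\end{enumerate}
In both cases one of $a_{-1}(z),a_0(z),a_1(z)$ is nonzero. These three digits occur in both $w_0$ and $w_{-1}$, so
\begin{equation}\label{eq:nonzero}
w_0(z)\neq0\quad\text{and}\quad w_{-1}(z)\neq0\qquad\text{for all }z\in S.
\end{equation}
In particular $0\notin S$.

\begin{lem}\label{lem:meets}
The set $S$ meets every orbit of $\brac\zeta$ on $V\setminus\{0\}$.
\end{lem}

\begin{proof}
Fix $z\neq0$, and omit it from the notation. We first show that the sequence $|e_j|$ is not constant. Suppose that it is. Then $(a_{j+1},a_{j+2})=\varepsilon_j(a_j,a_{j+1})$ for all $j$, with $\varepsilon_j=\pm1$. Either all $a_j$ vanish, or none does and $\varepsilon_j=a_{j+2}/a_{j+1}=\varepsilon_{j+1}$. In both cases there is one sign $\varepsilon$ with $a_{j+1}=\varepsilon a_j$ for all $j$. Hence
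\[
\|\theta(\zeta^j(\zeta-\varepsilon)z)\|\leq|x_{j+1}-\varepsilon x_j|\leq1/q<\delta\qquad\text{for all }j.
\]
But $(\zeta-\varepsilon)z\neq0$ by Lemma~\ref{lem:unit}, and $\theta$ is $\delta$-separating. This is a contradiction.

A nonconstant periodic sequence has a maximal term preceded by a smaller one. So there is $j$ with $|e_{j-1}|<|e_j|$ and $|e_{j+1}|\leq|e_j|$. If $g(w_j)=0$, then $\zeta^jz$ satisfies (I). If $g(w_j)=1$, then $\zeta^{j+1}z$ satisfies (II).
\end{proof}

A clique may have edges of both types (I) and (II). We shall separate the types with the next lemma, an elementary case of the Ramsey property of semi-algebraic relations \cite{APPRS}.

\begin{lem}\label{lem:split}
Let $Y$ and $Z$ be finite nonempty sets, and let $f$ be a real function on $Y\cup Z$. There are $Y'\subseteq Y$ and $Z'\subseteq Z$, with $|Y'|\geq|Y|/3$ and $|Z'|\geq|Z|/3$, such that the sign of $f(u)-f(v)$ (positive, zero or negative) is the same for all $u\in Y'$ and $v\in Z'$.
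\end{lem}

\begin{proof}
Let $\tau$ be a median of $f$ on $Y$. Split $Z$ into three parts according as $f>\tau$, $f<\tau$ or $f=\tau$, and let $Z'$ be a largest part. In the first case take $Y'=\{u\in Y:f(u)\leq\tau\}$. In the second take $Y'=\{u\in Y:f(u)\geq\tau\}$. In the third, split $Y$ into three parts in the same way and take a largest one.
\end{proof}

\begin{lem}\label{lem:clique}
Let $s=\lceil C_0\log N\rceil$. Every clique of $\Cay(V,S\cup(-S))$ has fewer than $18\cdot4^5s$ vertices.
\end{lem}

\begin{proof}
Suppose that $X$ is a clique with $18\cdot4^5s$ vertices. For $u\in X$ and $-2\leq j\leq2$, let $y_j(u)\in[0,1)$ represent $\theta(\zeta^ju)$, and put $b_j(u)=\lfloor qy_j(u)\rfloor$. For each of these five values of $j$, record whether $y_j(u)<\frac12$ and whether $qy_j(u)-b_j(u)<\frac12$. Some set $X'\subseteq X$ of $18s$ vertices has a common record.

Let $u,v\in X'$. Then $|y_j(u)-y_j(v)|<\frac12$, so $x_j(u-v)=y_j(u)-y_j(v)$. Moreover $q$ times this number differs from $b_j(u)-b_j(v)$ by less than $\frac12$. Hence
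\[
a_j(u-v)=b_j(u)-b_j(v)\qquad(-2\leq j\leq2).
\]
For $j\in\{-1,0\}$, define functions $E_j$ and $W_j$ on $X'$ by the formulae \eqref{eq:ew}, with $b$ in place of $a$. Then $0\leq W_j<N$ and
\[
e_j(u-v)=E_j(u)-E_j(v),\qquad w_j(u-v)=W_j(u)-W_j(v).
\]
Since $g$ is even, it follows that $u-v\in S$ if and only if $v-u\in S$. Thus $u-v\in S$ for all distinct $u,v\in X'$. By \eqref{eq:nonzero}, both $W_0$ and $W_{-1}$ are injective on $X'$.

Put $f=E_0+E_{-1}$ and $f'=E_0-E_{-1}$, so that
\[
e_0(u-v)^2-e_{-1}(u-v)^2=\bigl(f(u)-f(v)\bigr)\bigl(f'(u)-f'(v)\bigr).
\]
Split $X'$ into two sets of size $9s$, and apply Lemma~\ref{lem:split} to $f$ and then to $f'$. We obtain disjoint sets $Y,Z\subseteq X'$, each of size at least $s$, such that the displayed quantity has constant sign for $u\in Y$ and $v\in Z$.

If this sign is positive, then all these differences $u-v$ satisfy (I), and $g=0$ on $W_0(Y)-W_0(Z)$. Otherwise they all satisfy (II), and $g=1$ on $W_{-1}(Y)-W_{-1}(Z)$. As $W_0$ and $W_{-1}$ are injective, either conclusion contradicts the choice of $g$.
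\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:key}$]
By Lemma~\ref{lem:meets} we may use $S$ in Construction~\ref{con}. By Lemmas~\ref{lem:con} and~\ref{lem:clique}, the factors have clique number less than $18\cdot4^5\lceil C_0\log N\rceil$. Since $\delta\leq1/2$, we have $R\leq\delta^{-1}+3\leq\delta^{-3}$, and so $\log N\leq12\log(1/\delta)$. Thus we may take $C_1=18\cdot4^5\cdot13C_0$.
\end{proof}

\section{Proof of Theorem B}

\begin{lem}\label{lem:sep}
Every ring $V=\OO/I$ of finite order $n>1$ has a $\delta$-separating character with $\delta=1/(2kn^{1/d})$.
\end{lem}

\begin{proof}
The ring $V$ is a direct sum of rings $\OO/\mathfrak p^e$, each of which has a unique minimal nonzero ideal. Choose $\theta$, one summand at a time, so that it vanishes identically on none of these minimal ideals. Then it vanishes identically on no nonzero ideal of $V$.

Let $z\neq0$. For $j\in\Z_{2k}$, let $x_j\in(-\frac12,\frac12]$ be the rational number representing $\theta(\zeta^jz)$. The $x_j$ are not all zero, since $\theta$ does not vanish on $\OO z$. Suppose that $|x_j|<\delta$ for all $j$, and put
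\[
\hat x(r)=\frac1{2k}\sum_{j\in\Z_{2k}}x_j\zeta^{-rj},\qquad\text{so that}\qquad|\hat x(r)|<\delta .
\]

Let $p$ be a prime dividing $2k$. The $p$th roots of unity sum to zero, so $\sum_{i=0}^{p-1}x_{j+2ki/p}$ is an integer for each $j$. Its absolute value is less than $p\delta\leq1$, so it is zero. If $p\mid r$, then $\zeta^{-rj}$ is unchanged when $2k/p$ is added to $j$, and hence $\hat x(r)=0$. Thus $\hat x$ is supported on $\Z_{2k}^\times$.

Put $\xi=\hat x(1)\in\Q(\zeta)$. As the $x_j$ are rational, $\hat x(r)=\sigma_r(\xi)$ for $r\in\Z_{2k}^\times$. Therefore $|\Nm(\xi)|<\delta^d$, and Fourier inversion gives $x_j=\Tr(\xi\zeta^j)$. In particular $\xi\neq0$. By additivity, $\Tr(\xi\alpha)$ represents $\theta(\alpha z)$ for every $\alpha\in\OO$, and so it is an integer whenever $\alpha\in I$. For $\alpha\in I$ we deduce that
\[
2k\,\xi\alpha=\sum_{j\in\Z_{2k}}\Tr(\xi\alpha\zeta^j)\,\zeta^{-j}\in\OO .
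\]
So $2k\xi I$ is a nonzero ideal of $\OO$. Its norm is $(2k)^d|\Nm(\xi)|\,n<(2k\delta)^dn=1$, which is impossible.
\end{proof}

Now let $n$ be $k$-admissible. By Theorem A, $n$ is coprime to $k$ and there is a ring $V=\OO/I$ of order $n$. By Lemma~\ref{lem:sep} and Theorem~\ref{thm:key}, there is a homogeneous factorisation of index $k$ into Cayley graphs of $V$ with clique number at most
\[
C_1\left(\frac{\log n}{d}+\log 2k\right)\leq 2C_1\left(\frac{\log n}{\varphi(k)}+\log k\right).
\]
This proves Theorem B. \qed

\section{Proof of Theorem C}

For an integer $m\geq2$, let $n(m)$ be the largest divisor of $\Phi_{2k}(m)$ coprime to $2k$. Every prime divisor of $2k$ is at most $d+1$, so Lemma~\ref{lem:cyc} gives
\begin{equation}\label{eq:nm}
n(m)\geq\frac{m^d}{4(d+1)},
\end{equation}
and $n(m)>1$ unless $(k,m)=(3,2)$. Leave this exception aside for the moment, and write $n=n(m)$. The map $\zeta\mapsto m$ makes $\Z_n$ a quotient ring of $\OO$, and Construction~\ref{con} then produces circulants.

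The character $\theta(z)=z/n$ of $\Z_n$ is $1/(m+1)$-separating. Indeed, if $0<\|x\|<1/(m+1)$, then both $m\|x\|$ and $1-m\|x\|$ exceed $\|x\|$, and so $\|mx\|>\|x\|$. The largest value of $\|\theta\|$ on a nonzero orbit is therefore at least $1/(m+1)$.

\medskip\noindent\textit{Case $1$: $t\geq12C_1$.}
Take $m=\lfloor2^{t/(3C_1)}\rfloor\geq16$. By Theorem~\ref{thm:key}, the factors can be chosen with clique number at most $C_1\log(m+1)\leq2C_1\log m<t$. Since $d\geq2$, we have $m^{d/2}\geq4^d\geq4(d+1)$. So \eqref{eq:nm} gives $n\geq m^{d/2}\geq2^{dt/(12C_1)}$.

\medskip\noindent\textit{Case $2$: $3\leq t<12C_1$.}
Here we make the factors triangle-free. If $k\neq3$, take $m=2$. The order of $2$ modulo any prime divisor of $n$ is $2k\geq4$, so $3\nmid n$. Hence every nonzero orbit meets $S=\{z:\|z/n\|>1/3\}$. The graph $\Cay(\Z_n,S)$ has no triangle, since among any three points of $\R/\Z$ some two are at distance at most $1/3$. Now apply Lemma~\ref{lem:con}. (For $k=4$ this gives Example~\ref{ex:17}.) If $k=3$, take $m=3$ instead; then $n=7$ and the factors are $7$-cycles.

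In both cases $n\geq2^{d/12}$. This is clear for $d\leq12$, and follows from \eqref{eq:nm} for $d>12$. Hence $n\geq2^{dt/(144C_1)}$.

\medskip
Since $d\geq\varphi(k)$, Theorem C holds with $c=1/(144C_1)$. \qed

\section{Final remarks}

\noindent(1) For $n\geq k^k$, the upper bound of Theorem B and the lower bound $\log n/(k\log k)$ differ by a factor $O(k\log k/\varphi(k))$. A factor $\log k$ also separates the bounds of \cite{ES} and \cite{Bra} for unrestricted colourings. The factor $k/\varphi(k)$ enters through the degree of $\Q(\zeta)$, and we do not know whether it is needed.

\medskip
\noindent(2) For triangles, unrestricted colourings can have superexponentially many vertices in terms of $k$ \cite{OAI}. Our methods give only exponential growth, and leave the following open.

\begin{prob}
Is there a constant $b$ such that every homogeneous factorisation of $K_n$ of index $k$ with triangle-free factors has $n\leq b^k$?
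\end{prob}

\chapter{The group induced on the factors}\label{c:groups}

In this last chapter we prove Theorem D. We extend the given group to a linear group in which no element outside the kernel has a nonzero fixed vector. Quotients arising in this way are known as Frobenius--Wielandt complements, and Scoppola \cite{Sco} showed that their Sylow subgroups are unrestricted.

\section{Representations of free groups}

The following lemma is due, in essence, to Malestein and Putman \cite{MP}. We include a short proof.

\begin{lem}\label{lem:MP}
Let $R$ be a free group of finite rank $r\geq1$, and let $p$ be a prime. There is a representation $U_p$ of $R$ by monomial matrices, whose nonzero entries are $p$th roots of unity and which form a finite $p$-group, with the following property. If $x\in R$ has nonzero image in $R/[R,R]R^p$, then every eigenvalue of $x$ on $U_p$ has order divisible by $p^2$.
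\end{lem}

\begin{proof}
Choose a power $q$ of $p$ with $q\geq\max(p,r)$. Take the free associative $\F_p$-algebra on $X_1,\dots,X_r$, and factor out the words of length greater than $q$. The elements with constant term $1$ form a finite $p$-group $P$. The elements $1+y$, with $y$ homogeneous of degree $q$, form a central subgroup $Z$.

Map the free generators of $R$ to the elements $1+X_i$. If $x\in R$ has image $v=(v_1,\dots,v_r)$ in $R/[R,R]R^p\cong\F_p^r$, then $x$ maps to $1+\sum v_iX_i$ plus terms of higher degree. So $x^q$ maps to $1+(\sum v_iX_i)^q\in Z$.

The norm from $\F_{p^q}$ to $\F_p$, restricted to an $r$-dimensional subspace, is a form $f$ of degree $q$ in $r$ variables with no nontrivial zero. Assign the coefficient of each monomial of $f$ to one word with the same letters, and assign $0$ to the other words of length $q$. This defines a linear functional $\psi$ with $\psi((\sum v_iX_i)^q)=f(v)$. Let $U_p$ be induced to $P$ from the character $1+y\mapsto e^{2\pi i\psi(y)/p}$ of $Z$. If $v\neq0$, then $x^q$ acts as a scalar of order $p$, so every eigenvalue of $x$ has order $pq$.
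\end{proof}

\begin{prop}\label{prop:FW}
Let $R$ be a proper normal subgroup of finite index in a finitely generated free group $F$. Then $F$ acts linearly on some nonzero finite vector space $V$ in such a way that $v^y\neq\pm v$ for all $y\in F\setminus R$ and all nonzero $v\in V$.
\end{prop}

\begin{proof}
The group $R$ is free of finite rank. Let $U$ be the tensor product of the representations $U_p$ of Lemma~\ref{lem:MP}, over the primes $p$ dividing $|F:R|$, and let $W$ be the representation of $F$ induced from $U$.

Let $y\in F\setminus R$ have order $m>1$ modulo $R$, and let $p$ be a prime dividing $m$. The group $H=\brac{y,R}$ is free. So the homomorphism $H\to\Z_m$ with kernel $R$ and $y\mapsto1$ lifts to a homomorphism $\lambda:H\to\Z$. Then $x\mapsto\lambda(x)/m$ is a homomorphism $R\to\Z$ which takes $y^m$ to $\lambda(y)\equiv1\pmod p$. Hence $y^m$ has nonzero image in $R/[R,R]R^p$.

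The eigenvalues of $y^m$ on the tensor factors other than $U_p$ have order coprime to $p$. So its eigenvalues on $U$ have order divisible by $p^2$. The same holds for each conjugate of $y$, and the restriction of $W$ to $R$ is a direct sum of conjugates of $U$. Therefore neither $1$ nor $-1$ is an eigenvalue of $y^m$, or of $y$, on $W$.

Now $F$ acts on $W$ through a finite group of monomial matrices whose nonzero entries are roots of unity. Let $\Lambda$ consist of the vectors with coordinates in the ring generated by these entries. It is an $F$-invariant free abelian group of finite rank. The maps $y\pm1$, for $y\in F\setminus R$, induce finitely many endomorphisms of $\Lambda$, all injective. Choose a prime $\ell$ dividing none of their determinants, and take $V=\Lambda/\ell\Lambda$.
\end{proof}

\section{Proof of Theorem D}

Let $K\leq\Sym(\Omega)$ be transitive, with $|\Omega|=k\geq2$. Write $K=F/R$ with $F$ a finitely generated free group, and take $V$ from Proposition~\ref{prop:FW}. The classes $[v]=\{\pm v^x:x\in R\}$, for $v\neq0$, partition $V\setminus\{0\}$ and are permuted by $K$.

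This action is semiregular. Indeed, if $v^y=\pm v^x$ with $y\in F$ and $x\in R$, then $yx^{-1}$ takes $v$ to $\pm v$, and so $y\in R$. Hence there is a $K$-equivariant map $\chi$ from the set of classes to $\Omega$: choose its value freely on one class in each orbit. It is surjective because $K$ is transitive.

For $\omega\in\Omega$, let $E_\omega$ be the set of edges $\{u,v\}$ with $\chi([u-v])=\omega$. Let $G$ be generated by the translations of $V$ and the permutations induced by $F$. The translations are transitive on $V$ and fix every $E_\omega$, while $F$ permutes the sets $E_\omega$ as $K$ permutes $\Omega$. So these sets form a homogeneous factorisation on which $G$ induces $K$. \qed

\medskip
Theorems A and D describe the orders and the groups separately. It would be interesting to describe them together.

\begin{prob}
Given a transitive group $K$, determine the integers $n$ for which $K$ is induced on the factors of a homogeneous factorisation of $K_n$.
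\end{prob}

\end{document}
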